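\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sjrp}{\textsf{SJRP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\Serv}{\operatorname{Serv}}
\newcommand{\Del}{\operatorname{Del}}

\title{A Doubly Logarithmic Competitive Algorithm for\\
Submodular Joint Replenishment with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Submodular Joint Replenishment Problem (\sjrp), $m$ requests of
different types arrive over time and are served in batches. The price of a batch
is a monotone submodular function of the types it contains. The goal is to
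minimize the price of all batches plus the total time that requests spend waiting.

Constant competitive ratios are known for some special price functions. For a
general submodular function, the best known ratios are logarithmic, even when the
waiting cost is linear. They come from algorithms that work for every subadditive
function and make no use of submodularity.

We give a randomized $\Oh(\log\log m)$-competitive algorithm for \sjrp{} with
linear waiting cost. It works for every monotone submodular function and is not
told $m$. This improves the dependence on $m$ exponentially. Over $T$ discrete time
steps, we obtain the ratio $\Oh(\log\log T)$ even if each request has its own
concave or fixed-degree polynomial waiting cost.
\end{abstract}

\section{Introduction}

Consider a supplier who receives orders for many products and ships them in
batches. Products can share trucks, machines and staff, so adding a product to a
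large batch costs no more than adding it to a part of that batch. The supplier
would therefore like to accumulate orders. The customers, on the other hand, are
unhappy for as long as their orders are pending.

The Submodular Joint Replenishment Problem (\sjrp) of Cheung et al.~\cite{CELS16}
models these economies of scale by a monotone submodular price function. In the
online version, $m$ requests, each having one of $n$ types, arrive over time. An
algorithm pays (i) the price of each batch it serves (service cost) and (ii) the
time between the arrival and the service of each request (delay cost).

The online problem is well understood when the price function has a simple form.
There are constant-competitive algorithms for a single type~\cite{DGS01,KKR03}, for
a joint fee plus a fee per type~\cite{BKLMS08}, and for concave functions of the
total weight of the types~\cite{CKU22}.

For a general submodular function, the best bounds we are aware of are
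$\Oh(\log m)$, by Carrasco et al.~\cite{CPSV18}, and $\Oh(\log n)$, by Azar and
Touitou~\cite{AT20} (see also the discussion in~\cite{ELPRU24}). Both hold for all
monotone subadditive functions. Offline, the logarithmic barrier has been passed:
Bosman and Olver~\cite{BO20} give an $\Oh(\log\log\min(n,T))$-approximation, where
$T$ is the time horizon. This raises the question of whether submodularity also
allows an online algorithm to pass it.

\subsection{Our contribution}

We show that it does. For every monotone submodular function, \sjrp{} with linear
delay has a randomized algorithm with competitiveness $\Oh(\log\log m)$ against an
oblivious adversary (Theorem~\ref{thm:main}). This is exponentially smaller than
$\log m$, and it is also $o(\log n)$ whenever $m\le 2^{n^{o(1)}}$.

The result follows from a more general one in discrete time
(Theorem~\ref{thm:discrete}). There, each request may have its own delay function
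$h$, provided that $h(6x)\le\beta h(x)$. The competitiveness is
$\Oh(\log\log T+\beta)$, which has the same dependence on $T$ as the offline
guarantee of~\cite{BO20}.

Our bounds concern competitiveness only. The algorithm is obtained from the minimax
theorem, and we do not claim that it runs in polynomial time. Hard deadlines are not
covered, and we do not prove that the bounds are tight.

\subsection{Related Work}

For offline \sjrp, Cheung et al.~\cite{CELS16} gave an $\Oh(\log nT)$-approximation.
Nagarajan and Shi~\cite{NS16} obtained $\Oh(\log T/\log\log T)$ for holding costs of
fixed degree. They replace the time cost of a demand by a window that ends at a
median of its fractional service time. Bosman and Olver~\cite{BO20} then reached
$\Oh(\log\log\min(n,T))$ by iteratively rounding a linear program along dyadic time
intervals. We also use quantiles and dyadic intervals. However, their rounding
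starts from a fractional solution for the whole input, which an online algorithm
does not have.

A much studied special case of online \sjrp{} is multi-level aggregation, where the
price of a batch is the weight of a rooted subtree. For trees of depth $D$,
Bienkowski et al.~\cite{BBB20} gave a ratio exponential in $D$. This was improved to
$\Oh(D)$ for deadlines~\cite{BFNT17}, to $\Oh(D^2)$ for general delays~\cite{AT19},
and recently to $2D$ for general delays~\cite{ACKPZ26}.

When the price function is only subadditive and the delay functions are arbitrary,
the problem contains set cover with delay, for which nearly logarithmic lower bounds
hold~\cite{Tou21}. When delay functions are not revealed on arrival, the ratio is
$\Omega(\sqrt n)$ already for a joint fee plus a fee per type, see~\cite{ELPRU24}.

\subsection{Algorithm overview}

We outline the main ideas before giving the details.

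\textbf{Known distribution}: By the minimax theorem, as in Yao's
principle~\cite{Yao77}, it is enough to handle an input drawn from a known
distribution. Bubeck et al.~\cite{BDKP15} used this reduction in a similar way for
bandit problems. At any time, the algorithm then has a conditional distribution for
the time at which a good offline schedule serves each request.

\textbf{Marking requests}: A request is marked as soon as the offline schedule has
served it with conditional probability at least $1/2$. Serving it at once could be
expensive, because the members of one offline batch may be marked at many different
times. Instead, the request waits until the end of a dyadic interval, which it shares
with other marked requests.

\textbf{Ranks}: Dyadic intervals come in $L=\Oh(\log m)$ relevant lengths, and we
cannot afford to pay for each length separately. We therefore also decompose the
\emph{exponent} of the length in binary. This gives each request one of
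$\Oh(\log L)$ ranks. We show that all requests of one rank together cost only a
constant times the offline service cost.

\textbf{Overlaps}: A general submodular function is not a sum of costs of individual
resources, so we cannot count how often each resource is bought. We charge instead to
the savings $f(A)+f(B)-f(A\cup B)$ obtained by merging two sets. These savings
telescope along a tree of intervals.

\textbf{Ghost requests}: Just after a request is marked, it is likely to have been
served in the past. Just before, it was likely to be served in the future. We need
both facts, but they hold under different conditional distributions. To combine
them, the analysis resamples each time step independently.

\section{Preliminaries}

\subsection{Model}

We are given a finite set of types and a monotone submodular function $f$ on sets of
types, with $f(\emptyset)=0$. For a set $A$ of requests, $f(A)$ denotes the value of
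$f$ on the types that occur in $A$. This is again a monotone submodular function.

A request $q$ arrives at time $a_q$ and reveals its type and a nondecreasing delay
function $h_q$ with $h_q(0)=0$. A schedule $\Pi$ assigns a service time $X_q\ge a_q$
to each request. With $O_t=\{q: X_q=t\}$, its cost is the sum of
\[
\Serv(\Pi)=\sum_t f(O_t)\qquad\text{and}\qquad \Del(\Pi)=\sum_q h_q(X_q-a_q).
\]
We write $OPT$ for the minimum cost of a schedule. A randomized online algorithm is
$c$-competitive if its expected cost is at most $c\cdot OPT$ on every fixed input.
The delay is \emph{linear} if $h_q(x)=x$ for all $q$. Logarithms are in base $2$.

Until Section~\ref{sec:final}, times are positive integers and we fix two
parameters.
\begin{itemize}
\item $\beta\ge1$: every delay function satisfies $h_q(6x)\le\beta h_q(x)$. Concave
functions satisfy this with $\beta=6$, and polynomials of degree $p$ with
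nonnegative coefficients satisfy it with $\beta=6^p$.
\item An integer $\Lambda\ge1$: we compare against schedules in which no request
waits more than $\Lambda$ steps.
\end{itemize}
We set
\[
L=\lfloor\log 6\Lambda\rfloor,\qquad b=\lceil\log(L+1)\rceil,\qquad \kappa=4+476\,b.
\]

\subsection{Submodular Functions}

We write $f(A\mid B)=f(A\cup B)-f(B)$. This is monotone and subadditive in $A$, and
nonincreasing in $B$. For a sequence of sets, $A_{<i}$ and $A_{\le i}$ denote the
unions of the corresponding prefixes. The \emph{chain rule} states that
$f(\bigcup_iA_i\mid B)=\sum_if(A_i\mid B\cup A_{<i})$. We define the \emph{overlap}
of two sets as
\[
\ov(A;B)=f(A)+f(B)-f(A\cup B)=f(A)-f(A\mid B).
\]

\begin{lemma}\label{lem:overlap}
The overlap is nonnegative and nondecreasing in both arguments. If
$Y\subseteq A\cap B$, then $f(Y)\le\ov(A;B)$. For any sets $A_1,\dots,A_k$,
\[
\sum_i f(A_i)=f\Big(\bigcup_iA_i\Big)+\sum_i\ov(A_i;A_{<i}).
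\]
\end{lemma}

\begin{proof}
The overlap is symmetric, $f(A\mid B)$ is nonincreasing in $B$, and
$\ov(A;\emptyset)=0$. This gives the first statement. The second follows from
$f(Y)=\ov(Y;Y)$, and the third is the chain rule.
\end{proof}

We need two inequalities about random sets. The first is an adaptive form of the
well-known fractional subadditivity of submodular functions. The second is a
submodular form of the decoupling inequality for tangent sequences~\cite{dlPG99}.
Both are proved in the appendix. In both, the probability space is finite and $t$
ranges over a finite interval of integers that starts at $t_0$.

\begin{lemma}\label{lem:sample}
Let $(\mathcal H_t)$ be a filtration. Let $B$ be an $\mathcal H_{t_0}$-measurable set
and let each $A_t$ be an $\mathcal H_t$-measurable set. Let $R_t\subseteq A_t$ be
random sets such that $\Prob(q\in R_t\mid\mathcal H_t)\ge\delta>0$ for all $q\in A_t$.
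Then
\[
\E f\Big(\bigcup_tA_t\Bigm| B\Big)\le\frac1\delta\,\E f\Big(\bigcup_tR_t\Bigm| B\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:decouple}
Let $(\mathcal G_t)$ be a filtration and let $B$ be a $\mathcal G_{t_0-1}$-measurable
set. Let $A_t$ and $A'_t$ be $\mathcal G_t$-measurable sets that have the same
conditional distribution given $\mathcal G_{t-1}$. Then
\[
\E f\Big(\bigcup_t(A_t\cup A'_t)\Bigm| B\Big)\le2\,\E f\Big(\bigcup_tA_t\Bigm| B\Big).
\]
\end{lemma}

\subsection{Time Grids}

We use two shifted dyadic grids, a standard device from harmonic analysis (see for
example~\cite{Mei03}). For $g\in\{0,1\}$ and $\ell\ge0$, the \emph{cells of level
$\ell$} of grid $g$ are the sets
\[
\mathbb Z\cap 2^\ell\big([k,k+1)+g(-1)^\ell/3\big),\qquad k\in\mathbb Z.
\]
For a time $t$ and cells $J,J'$, we write $t<J$ if $t<\min J$, and $J'<J$ if
$\max J'<\min J$. The next lemma is also proved in the appendix.

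\begin{lemma}\label{lem:grid}
A cell of level $\ell$ consists of $2^\ell$ consecutive integers and lies in a cell
of level $\ell+1$ of the same grid. For all integers $a<z$, one of the two grids has
a cell that contains $a$ and $z$ and whose level $j$ satisfies $2^j\le6(z-a)$.
\end{lemma}

\section{Warmup}

In this section we reduce the problem to inputs from a known distribution. We then
look at the simplest rule that exploits this knowledge.

\subsection{Known distribution}

For an input $\sigma$, its \emph{reference schedule} $\Pi_\sigma$ is a fixed schedule
that minimizes
\[
\Phi(\sigma)=\kappa\cdot\Serv(\Pi_\sigma)+4\beta\cdot\Del(\Pi_\sigma)
\]
among the schedules in which no request waits more than $\Lambda$ steps. We call an
algorithm \emph{prompt} if it never lets a request wait more than $6\Lambda$ steps.
The following application of the minimax theorem is proved in the appendix.

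\begin{lemma}\label{lem:minimax}
Suppose that for every finitely supported distribution of inputs there is a prompt
deterministic online algorithm whose expected cost is at most $\E\,\Phi(\sigma)$.
Then there is a randomized online algorithm whose expected cost is at most
$\Phi(\sigma)$ on every input $\sigma$.
\end{lemma}

From now on, we fix such a distribution and draw $\sigma$ from it. The symbols $X_q$
and $O_t$ refer to the reference schedule of $\sigma$, and we put
\[
W=\E\sum_tf(O_t).
\]
Let $\mathcal F_t$ be generated by the arrivals up to time $t$, and let
$\Prob_t=\Prob(\cdot\mid\mathcal F_t)$. If two inputs agree up to time $t$, we
identify their requests up to time $t$. The time $X_q$ may depend on the entire
input, but an online algorithm knows its distribution under $\Prob_t$ for every
$t\ge a_q$.

\subsection{Serving likely requests}

It is cheap to serve the requests that the reference schedule is likely to serve
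right now.

\begin{lemma}\label{lem:atoms}
Let $A_t$ be an $\mathcal F_t$-measurable set of requests with
$\Prob_t(X_q=t)\ge1/4$ for all $q\in A_t$. Then $\E\sum_tf(A_t)\le4W$.
\end{lemma}

\begin{proof}
For each $t$, Lemma~\ref{lem:sample} applied to the single set $A_t$ gives
$\E f(A_t)\le4\,\E f(A_t\cap O_t)\le4\,\E f(O_t)$.
\end{proof}

This rule alone misses requests for two reasons. The distribution of $X_q$ may be
spread over many steps. It may also become clear only later that $q$ was served in
the past. One could apply the same rule to the cells of each level, but this would
cost $\Oh(W)$ for each of the $L$ levels. The rest of the paper shows how to pay only
$\Oh(W)$ for each of $\Oh(\log L)$ groups of requests.

\section{Algorithm}

The algorithm treats each request separately, and requests that receive the same
service time form a batch. A request $q$ is \emph{marked} at the first time
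$s\ge a_q$ with $\Prob_s(X_q\le s)\ge1/2$. Its service time is then fixed by
Algorithm~\ref{alg:assign}.

\begin{algorithm}[h]
\caption{\textsc{ASSIGN}$(q,s)$: choose the service time of a request marked at time $s$}
\label{alg:assign}
\begin{algorithmic}[1]
\If{$\Prob_s(X_q=s)\ge1/4$}
  \State Set $z_q\gets s$ and serve $q$ at time $s$ \Comment{$q$ is \emph{direct}}
\Else
  \State $z_q\gets\min\{x:\Prob_{s-1}(s\le X_q\le x)\ge1/4\}$
  \State Choose a grid and a level $j$ for $a_q$ and $z_q$ as in Lemma~\ref{lem:grid}
  \State Let $I_\ell$ be the cell of level $\ell$ of this grid that contains $s$
  \State Write $j=2^{\nu_1}+\dots+2^{\nu_r}$ with $\nu_1>\dots>\nu_r$, and let
         $j_k=2^{\nu_1}+\dots+2^{\nu_k}$, $j_0=0$
  \State $k\gets\min\{k:\Prob_s(X_q\le s,\ X_q\in I_{j_k})\ge1/4\}$
  \State Serve $q$ at the last time of $I_{j_k}$
\EndIf
\end{algorithmic}
\end{algorithm}

The choice in line 5 follows a fixed rule. For a request that is not direct, we
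introduce some notation for the analysis. Its \emph{rank} is $\nu=\nu_k$, and its
\emph{class} is the pair formed by its grid and its rank. With $\lambda=j_k$, its
\emph{small}, \emph{service} and \emph{large} cells are
\[
c_q=I_{\lambda-2^\nu},\qquad C_q=I_\lambda,\qquad Q_q=I_{\lambda+2^\nu}.
\]
The levels of these cells are three consecutive multiples of $2^\nu$, and $\lambda$
is an odd multiple.

\section{Analysis of the algorithm}

The analysis has five parts.
\begin{itemize}
\item \textit{Correctness}: the algorithm is well defined, online and prompt.
\item \textit{Algorithm properties}: we record what is known about $X_q$ when $q$ is
marked.
\item \textit{Bounding overlaps}: for each class, a certain sum of overlaps is
$\Oh(W)$.
\item \textit{Bounding the algorithm's cost}: this sum pays for the services of the
class. We also bound the delay.
\item \textit{Linear delays}: we remove the assumptions on time and on $\Lambda$.
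\end{itemize}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
The algorithm is well defined, online and prompt. A request $q$ waits at most
$6(z_q-a_q)$ steps. If it is marked at time $s>a_q$, then
$\Prob_{s-1}(X_q\ge z_q)>1/4$. There are at most $2b$ classes.
\end{lemma}

\begin{proof}
Since $X_q\le a_q+\Lambda$, the request is marked at some time $s\le a_q+\Lambda$. If
$s=a_q$, then $\Prob_s(X_q=s)\ge1/2$ and $q$ is direct. If $s>a_q$, then $q$ was not
marked at time $s-1$, so $\Prob_{s-1}(X_q\ge s)>1/2$. This proves the statements
about direct requests.

Let $q$ be a request that is not direct, so that $s>a_q$. Then $z_q$ exists and
$s\le z_q\le a_q+\Lambda$. By minimality, $\Prob_{s-1}(s\le X_q<z_q)<1/4$, and hence
$\Prob_{s-1}(X_q\ge z_q)>1/4$. The cell $I_j$ contains $[a_q,z_q]$, so
\begin{equation}\label{eq:half}
\Prob_s(X_q\le s,\ X_q\in I_j)\ge1/2.
\end{equation}
Thus $k$ exists. Moreover $k\ge1$, because $I_0=\{s\}$ and $q$ is not direct. The
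service time is at least $s$ and lies in $I_j$, so $q$ waits less than
$2^j\le6(z_q-a_q)\le6\Lambda$ steps. Finally, $j\le L<2^b$, so the rank lies in
$\{0,\dots,b-1\}$.
\end{proof}

\subsection{Algorithm Properties}

\begin{claim}\label{claim:props}
Let $q$ be marked at time $s$ and not direct. The level of $Q_q$ is at most $2^b$,
and
\begin{align}
\Prob_s(X_q\in C_q)&\ge1/4,\label{eq:service}\\
\Prob_{s-1}(X_q\in Q_q,\ X_q\ge s)&\ge1/4.\label{eq:future}
\end{align}
Moreover, at least one of the following holds:
\begin{align}
\Prob_s(X_q\in Q_q,\ X_q<C_q)&\ge1/8,\label{eq:outer}\\
\Prob_s(X_q\in C_q,\ X_q<c_q)&\ge1/8.\label{eq:inner}
\end{align}
\end{claim}

\begin{proof}
The binary digits of $j$ below position $\nu$ sum to less than $2^\nu$, so
$j<\lambda+2^\nu$ and $I_j\subseteq Q_q$. Both $\lambda<2^b$ and $2^b$ are multiples
of $2^\nu$, so $\lambda+2^\nu\le2^b$. Inequality~\eqref{eq:service} follows from the
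choice of $k$. Inequality~\eqref{eq:future} follows from the choice of $z_q$, since
$[s,z_q]\subseteq Q_q$.

We have $c_q=I_{j_{k-1}}$, so the minimality of $k$ gives
$\Prob_s(X_q\le s,\ X_q\in c_q)<1/4$. With~\eqref{eq:half}, this yields
$\Prob_s(X_q\in Q_q,\ X_q<c_q)>1/4$. This event is the union of the events
in~\eqref{eq:outer} and~\eqref{eq:inner}.
\end{proof}

If~\eqref{eq:outer} holds, we call $q$ an \emph{outer} request and say that its
\emph{home} is $Q_q$. Otherwise, we call $q$ an \emph{inner} request and say that its
home is $C_q$.

We now fix one class, of rank $\nu$, until the end of the proof of
Lemma~\ref{lem:class}. Let $\mathcal T$ be the forest of the cells of its grid whose
levels are multiples of $2^\nu$ and at most $2^b$, ordered by inclusion. Its leaves
are the single time steps. A cell is \emph{even} or \emph{odd} according to the
parity of its level divided by $2^\nu$. Outer requests have even homes, and inner
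requests have odd homes.

For an internal cell $I$ of $\mathcal T$ and a time $s\in I$, let $D_s(I)$ be the set
of requests of the class that are marked at time $s$ and have home $I$. If $J$ is the
child of $I$ that contains $s$, then~\eqref{eq:outer} and~\eqref{eq:inner} both say
that
\begin{equation}\label{eq:past}
\Prob_s(X_q\in I,\ X_q<J)\ge1/8\qquad\text{for all }q\in D_s(I).
\end{equation}

\textbf{Ghosts}: For each time $s$ at which a request may be marked, we draw an input
$\sigma'_s$ from the conditional distribution $\Prob_{s-1}$. These draws are
independent given $\sigma$. Let $D'_s(I)$ be the set $D_s(I)$ that the algorithm
would produce on the input $\sigma'_s$. We call its elements \emph{ghosts}. Ghosts
are not direct, so they arrive before time $s$. They are therefore requests of
$\sigma$ too, and $X_q$ keeps referring to the reference schedule of $\sigma$. The
same request may be a ghost at several times. Ghosts are used only in the analysis.

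Let $\mathcal H_s$ be generated by $\mathcal F_{s-1}$ and $\sigma'_1,\dots,\sigma'_s$,
and let $\mathcal G_s$ be generated by $\mathcal H_s$ and $\mathcal F_s$.

\begin{claim}\label{claim:ghost}
\begin{enumerate}
\item[(a)] The conditional distribution of $\sigma$ is $\Prob_s$ given
$\mathcal G_s$, and it is $\Prob_{s-1}$ given $\mathcal H_s$.
\item[(b)] The sets $D_s(I)$ and $D'_s(I)$ have the same conditional distribution
given $\mathcal G_{s-1}$.
\item[(c)] If $C$ is an odd cell with parent $Q$, then
$\Prob(X_q\in Q,\ X_q\ge s\mid\mathcal H_s)\ge1/4$ for all $q\in D'_s(C)$.
\end{enumerate}
\end{claim}

\begin{proof}
The distribution of $(\sigma'_1,\dots,\sigma'_s)$ depends on $\sigma$ only through
$\mathcal F_{s-1}$, which gives (a). Given $\mathcal G_{s-1}$, both $\sigma$ and
$\sigma'_s$ have distribution $\Prob_{s-1}$, which gives (b). For (c), we apply
\eqref{eq:future} to the run on $\sigma'_s$. This inequality involves only
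$\Prob_{s-1}$, which is the same for $\sigma$ and $\sigma'_s$. We conclude with (a).
\end{proof}

\subsection{Bounding overlaps}

For an internal cell $I$ with a child $J$, we define
\[
D(I,J)=\bigcup_{s\in J}D_s(I),\qquad
P(I,J)=\bigcup_{s\in J}\big(D_s(I)\cup D'_s(I)\big).
\]
For any cell $I$, we collect all requests that are served by the reference schedule
during $I$, and all requests and ghosts whose home lies in $I$:
\[
O(I)=\bigcup_{t\in I}O_t,\qquad
V(I)=O(I)\cup\bigcup_{I'\subseteq I}\ \bigcup_{J'\text{ child of }I'}P(I',J').
\]
Let $I$ be an internal cell with children $J_1<\dots<J_K$. With the abbreviations
$V_i=V(J_i)$ and $P_i=P(I,J_i)$, we define
\[
\iota(I)=\sum_{i=1}^Kf(P_i\mid V_{<i}\cup P_{<i}),\qquad
\Gamma(I)=\sum_{i=1}^K\ov(V_i;\,V_{<i}\cup P_{\le i}).
\]
Informally, $\iota(I)$ is the price of adding the requests with home $I$ to what was
seen earlier in $I$. The quantity $\Gamma(I)$ measures how much each child repeats
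what was already present. Only finitely many cells contribute to the sums below.

\begin{lemma}\label{lem:insert}
$\E\sum_I\iota(I)\le16\,W$.
\end{lemma}

\begin{proof}
For an internal cell $I$ with a child $J$, let $B(I,J)$ be the union of the sets
$P(I',J')$ with $I'\subseteq I$ and $J'<J$. For $J=J_i$, we have
$B(I,J)\subseteq V_{<i}\cup P_{<i}$. Therefore
\[
\iota(I)\le\sum_{J\text{ child of }I}f\big(P(I,J)\mid B(I,J)\big).
\]
The set $B(I,J)$ is $\mathcal G_{\min J-1}$-measurable. We first remove the ghosts,
using Lemma~\ref{lem:decouple} and Claim~\ref{claim:ghost}(b). We then apply
Lemma~\ref{lem:sample} with the filtration $(\mathcal G_s)$, using~\eqref{eq:past}
and Claim~\ref{claim:ghost}(a), followed by subadditivity:
\begin{align*}
\E f\big(P(I,J)\mid B(I,J)\big)
&\le2\,\E f\big(D(I,J)\mid B(I,J)\big)\\
&\le16\,\E\sum_{t\in I,\ t<J}f\big(D(I,J)\cap O_t\mid B(I,J)\big).
\end{align*}
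It remains to show that, for each $t$, the terms involving $t$ sum to at most
$f(O_t)$.

These terms correspond to the pairs $(I,J)$ with $t\in I$ and $t<J$. Each such $J$ is
a later sibling of a cell that contains $t$, so the cells $J$ are pairwise disjoint.
Consider two such pairs with $J'<J$. The cells $I$ and $I'$ both contain $t$, so they
are nested. If we had $I\subsetneq I'$, then $J$ would lie in the child of $I'$ that
contains $t$, and that child precedes $J'$. This is impossible, so $I'\subseteq I$
and $D(I',J')\subseteq B(I,J)$.

Thus, when the pairs are ordered from left to right, each conditioning set contains
all earlier sets $D(I',J')\cap O_t$. By submodularity and the chain rule, the terms
sum to at most $f(O_t)$.
\end{proof}

\begin{lemma}\label{lem:gamma}
$\E\sum_I\Gamma(I)\le17\,W$.
\end{lemma}

\begin{proof}
The set $V(I)$ is the union of $P_1,V_1,P_2,V_2,\dots,P_K,V_K$. The chain rule in this
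order gives
\[
f(V(I))=\iota(I)+\sum_if(V_i\mid V_{<i}\cup P_{\le i})
=\iota(I)+\sum_if(V_i)-\Gamma(I).
\]
We sum this identity over all internal cells. The term $f(V(I))$ cancels for each
cell that is neither a root nor a leaf. A leaf $\{t\}$ has $V(\{t\})=O_t$, and the
terms of the roots can be dropped because they are nonnegative. Hence
\[
\sum_I\Gamma(I)\le\sum_tf(O_t)+\sum_I\iota(I),
\]
and Lemma~\ref{lem:insert} concludes the proof.
\end{proof}

\subsection{Bounding the algorithm's cost}

For an odd cell $C$, let $S(C)$ be the set of requests of the class whose service
cell is $C$. They are all served at the last time of $C$.

\begin{lemma}\label{lem:class}
$\E\sum_Cf(S(C))\le238\,W$.
\end{lemma}

\begin{proof}
Fix an even internal cell $Q$ with children $C_1<\dots<C_K$, and write $V_i=V(C_i)$
and $P_i=P(Q,C_i)$. The set $S(C_i)$ consists of the outer requests $D(Q,C_i)$ and
the inner requests $N_i=\bigcup_{s\in C_i}D_s(C_i)$. We bound the two parts
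separately.

\textit{Outer requests}: By~\eqref{eq:service} and Lemma~\ref{lem:sample},
\[
\E f(D(Q,C_i))\le4\,\E f\big(D(Q,C_i)\cap O(C_i)\big).
\]
The set on the right is contained in $P_i\cap V_i$. By Lemma~\ref{lem:overlap}, its
value is at most $\ov(V_i;V_{<i}\cup P_{\le i})$. Summing over $i$, we get
\begin{equation}\label{eq:costouter}
\E\sum_if(D(Q,C_i))\le4\,\E\,\Gamma(Q).
\end{equation}

\textit{Inner requests}: Let $N'_i=\bigcup_{s\in C_i}D'_s(C_i)$ and
$N'=\bigcup_iN'_i$. Lemma~\ref{lem:decouple}, with the ghosts in the role of $A_t$,
gives $\E f(N_i)\le2\,\E f(N'_i)$. Since $N'_i\subseteq V_i$,
Lemma~\ref{lem:overlap} gives
\[
\sum_if(N'_i)=f(N')+\sum_i\ov(N'_i;N'_{<i})\le f(N')+\Gamma(Q).
\]

To bound $f(N')$, we use that ghosts are likely to be served in the future. For
$s\in C_i$, let $R_s$ be the set of ghosts $q\in D'_s(C_i)$ with $X_q\in Q$ and
$X_q\ge s$. Let $R=\bigcup_{s\in Q}R_s$. By Claim~\ref{claim:ghost}(c) and
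Lemma~\ref{lem:sample} with the filtration $(\mathcal H_s)$, we have
$\E f(N')\le4\,\E f(R)$. Consider a ghost $q\in R_s$ with $s\in C_i$. There are two
cases.
\begin{itemize}
\item The time $X_q$ lies in a later child $C_{i'}$ of $Q$. Then
$q\in V_{i'}\cap V_{<i'}$. By subadditivity and Lemma~\ref{lem:overlap}, the set of
all such ghosts has value at most $\Gamma(Q)$.
\item The time $X_q$ lies in $C_i$. Let $J$ and $J'$ be the children of $C_i$ that
contain $X_q$ and $s$, respectively. Then $J'=J$ or $J'<J$, and
$q\in V(J)\cap P(C_i,J')$. So $q$ belongs to both arguments of the overlap for $J$ in
the definition of $\Gamma(C_i)$. For each $i$, the set of all such ghosts therefore
has value at most $\Gamma(C_i)$.
\end{itemize}
Hence $f(R)\le\Gamma(Q)+\sum_i\Gamma(C_i)$. Combining these inequalities,
\begin{equation}\label{eq:costinner}
\E\sum_if(N_i)\le10\,\E\,\Gamma(Q)+8\,\E\sum_i\Gamma(C_i).
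\end{equation}

We add~\eqref{eq:costouter} and~\eqref{eq:costinner} and sum over $Q$. Each even cell
appears with coefficient $14$, and each odd cell with coefficient at most $8$. By
Lemma~\ref{lem:gamma}, the total is at most $14\cdot17\,W=238\,W$.
\end{proof}

\begin{lemma}\label{lem:delay}
The expected delay cost of the algorithm is at most $4\beta\cdot\E\Del(\Pi_\sigma)$.
\end{lemma}

\begin{proof}
Consider a request $q$, let $a=a_q$, and condition on $\mathcal F_a$. For an integer
$x\ge1$, the process $M_t=\Prob_t(X_q-a\ge x)$ with $t\ge a$ is a nonnegative
martingale. If $z_q-a\ge x$, then $q$ is marked at a time $s>a$, and
Lemma~\ref{lem:correct} gives $M_{s-1}>1/4$. By Doob's maximal inequality,
\[
\Prob_a(z_q-a\ge x)\le4\,\Prob_a(X_q-a\ge x).
\]
The function $h_q$ is known at time $a$. We multiply by $h_q(x)-h_q(x-1)\ge0$ and sum
over $x$ to obtain
\[
\E[h_q(z_q-a)\mid\mathcal F_a]\le4\,\E[h_q(X_q-a)\mid\mathcal F_a].
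\]
By Lemma~\ref{lem:correct}, the algorithm pays at most
$h_q(6(z_q-a))\le\beta h_q(z_q-a)$ for $q$. The lemma follows by summing over all
requests.
\end{proof}

\begin{theorem}\label{thm:discrete}
Let $f$ be monotone submodular, and let $\Lambda$ and $\beta$ be given. There is a
randomized online algorithm in discrete time with the following guarantee. For every
input whose delay functions satisfy $h_q(6x)\le\beta h_q(x)$, and every schedule
$\Pi$ in which no request waits more than $\Lambda$ steps, its expected cost is at
most
\[
\kappa\cdot\Serv(\Pi)+4\beta\cdot\Del(\Pi),\qquad
\text{where }\kappa=\Oh(\log\log(\Lambda+3)).
\]
In particular, over a horizon of $T\ge4$ steps, the competitiveness is
$\Oh(\log\log T+\beta)$.
\end{theorem}

\begin{proof}
Fix a finitely supported distribution of inputs. By subadditivity, the service cost
of the algorithm is at most the cost of serving the direct requests and each class
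separately. By Lemmas~\ref{lem:atoms}, \ref{lem:correct} and~\ref{lem:class}, its
expectation is at most $4W+2b\cdot238\,W=\kappa W$. Together with
Lemma~\ref{lem:delay}, the expected total cost is at most $\E\,\Phi(\sigma)$. We can
thus apply Lemma~\ref{lem:minimax}. For the last statement, take $\Lambda=T$.
\end{proof}

\subsection{Linear delays}\label{sec:final}

We now allow arbitrary real arrival times. To bound $\Lambda$, we separate requests
with very different prices, following an idea of Bosman and Olver~\cite{BO20}.

\begin{lemma}\label{lem:knownM}
For every integer $M\ge4$, there is a randomized $\Oh(\log\log M)$-competitive
algorithm for inputs with linear delay and at most $M$ requests.
\end{lemma}

\begin{proof}
Requests with $f(\{q\})=0$ are served on arrival at no cost. Any other request is
placed in the \emph{band} $k\in\mathbb Z$ for which $M^k\le f(\{q\})<M^{k+1}$. In
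band $k$, we round arrival times up to multiples of $\tau_k=M^{k-1}$. We run the
algorithm of Theorem~\ref{thm:discrete} on each band, with steps of length $\tau_k$,
delay function $h(x)=\tau_kx$, and parameters $\beta=6$ and $\Lambda=M^2+1$.

Let $\Pi^*$ be an optimal schedule. It lets no request $q$ wait longer than
$f(\{q\})$, since serving $q$ alone on arrival would then be cheaper. Let $\Pi_k$ be
its restriction to band $k$, with service times rounded up to multiples of $\tau_k$.
This schedule is feasible for the rounded arrivals, and no request waits more than
$\Lambda$ steps in it.

Consider a batch $A$ of $\Pi^*$ whose highest band is $k$. Its parts in bands $k$ and
$k-1$ each cost at most $f(A)$. There are at most $M$ other requests in $A$, and each
costs less than $M^{k-1}$ on its own. Their parts therefore cost at most
$M^k\le f(A)$ in total. Merging batches after rounding does not increase the service
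cost, so
\[
\sum_k\Serv(\Pi_k)\le3\Serv(\Pi^*).
\]

Rounding changes the waiting time of a request of band $k$ by at most $\tau_k$, both
in $\Pi_k$ and in the algorithm. This amounts to at most $M^k$ for the whole band. If
$k^*$ is the highest nonempty band, the sum over all bands is at most
$2M^{k^*}\le2\,OPT$. The expected cost of the algorithm is thus at most
\[
3\kappa\Serv(\Pi^*)+24\big(\Del(\Pi^*)+2\,OPT\big)+2\,OPT=\Oh(\log\log M)\cdot OPT.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every monotone submodular function $f$, online \sjrp{} with linear delay has a
randomized algorithm with competitiveness $\Oh(\log\log(m+3))$, where $m$ is the
number of requests. The algorithm does not need to know $m$.
\end{theorem}

\begin{proof}
Let $M_{-1}=0$ and $M_i=2^{2^{2^i}}$ for $i\ge0$. Number the requests in order of
arrival, and let group $i$ consist of those whose number lies in $(M_{i-1},M_i]$. We
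run the algorithm of Lemma~\ref{lem:knownM} on group $i$ with $M=M_i$. By
monotonicity, the optimal cost of a group is at most $OPT$, so group $i$ costs
$\Oh(2^i)\cdot OPT$ in expectation. If $i^*$ is the last nonempty group, the total is
$\Oh(2^{i^*})\cdot OPT$. Either $i^*=0$, or $m>M_{i^*-1}$ and hence
$2^{i^*}<2\log\log m$.
\end{proof}

\section{Conclusion}

We gave a doubly logarithmic competitive ratio for online joint replenishment with
linear delay and an arbitrary monotone submodular price function. The same holds, in
terms of the horizon, for all delay functions of polynomial growth in the sense of
Theorem~\ref{thm:discrete}.

Our method leaves several questions unanswered. We do not determine the optimal
ratio. The only non-constant loss in our analysis is the number of ranks, so a better
bound would have to let different ranks share their services. Our algorithm is also
randomized and inefficient, and it would be good to have a deterministic one that
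uses polynomially many evaluations of $f$.

Finally, we rely on letting a request wait a constant factor longer than it probably
waits in the reference schedule. This is what places its past and future service
times in one cell whose end it can wait for. Hard deadlines do not offer this slack,
and our proof does not extend to them.

\appendix
\section{Missing proofs}

This appendix contains the proofs of the four auxiliary lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Fix $t$ and condition on $\mathcal H_t$, which determines $B$, $A_{<t}$ and
$A_t=\{q_1,\dots,q_k\}$. Let
\[
y_i=f\big(\{q_i\}\mid B\cup A_{<t}\cup\{q_1,\dots,q_{i-1}\}\big)\ge0.
\]
By the chain rule, $\sum_iy_i=f(A_t\mid B\cup A_{<t})$. Since
$R_{<t}\subseteq A_{<t}$, submodularity and the chain rule give
$\sum_{i:\,q_i\in R_t}y_i\le f(R_t\mid B\cup R_{<t})$ for every outcome. Each $q_i$
lies in $R_t$ with conditional probability at least $\delta$, so
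\[
\delta\cdot f(A_t\mid B\cup A_{<t})\le
\E\big[f(R_t\mid B\cup R_{<t})\bigm|\mathcal H_t\big].
\]
We take expectations, sum over $t$, and apply the chain rule on both sides.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Let $Z_t=B\cup A_{<t}\cup A'_{<t}$. This set is $\mathcal G_{t-1}$-measurable, so
$\E f(A_t\mid Z_t)=\E f(A'_t\mid Z_t)$. By the chain rule, subadditivity and
submodularity,
\begin{align*}
\E f\Big(\bigcup_t(A_t\cup A'_t)\Bigm| B\Big)
&=\sum_t\E f(A_t\cup A'_t\mid Z_t)
\le2\sum_t\E f(A_t\mid Z_t)\\
&\le2\sum_t\E f(A_t\mid B\cup A_{<t})
=2\,\E f\Big(\bigcup_tA_t\Bigm| B\Big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
A half-open real interval of length $2^\ell$ contains exactly $2^\ell$ integers. The
endpoints of level $\ell+1$ are also endpoints of level $\ell$, because
\[
2^{\ell+1}\big(k+g(-1)^{\ell+1}/3\big)=2^\ell\big((2k-g(-1)^\ell)+g(-1)^\ell/3\big).
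\]
Now let $j$ be the least integer with $2^j>3(z-a)$, so that $2^j\le6(z-a)$. Any two
distinct endpoints of level $j$, from either grid, are at distance at least
$2^j/3>z-a$. The two grids have no common endpoint of level $j$. Hence one of them
has no such endpoint in $[a,z]$, and one of its cells contains both $a$ and $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
A deterministic online algorithm assigns to each history, meaning a time $t$ and the
arrivals up to $t$, a subset of the finitely many requests that have arrived. The set
of all such assignments is a product of finite sets and is therefore compact. Let
$\mathcal A$ be the set of those that serve each request exactly once, within
$6\Lambda$ steps. Each of these constraints involves finitely many coordinates, so
$\mathcal A$ is closed and hence compact. For a fixed input $\sigma$, the cost
$\operatorname{cost}(A,\sigma)$ also depends on finitely many coordinates of
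$A\in\mathcal A$, so it is continuous.

An algorithm defined only on the support of a distribution extends to an element of
$\mathcal A$: as soon as the history leaves the support, it serves all pending
requests at every step.

Let $\Sigma$ be a finite set of inputs. The algorithms of $\mathcal A$ have finitely
many different behaviors on $\Sigma$. Consider the resulting finite zero-sum game with
payoff $\operatorname{cost}(A,\sigma)-\Phi(\sigma)$. By assumption, each distribution
on $\Sigma$ has a response with expected payoff at most $0$. By von Neumann's minimax
theorem, some distribution $\mu$ on $\mathcal A$ satisfies
\[
\E_{A\sim\mu}\operatorname{cost}(A,\sigma)\le\Phi(\sigma)
\qquad\text{for all }\sigma\in\Sigma.
\]

The Radon probability measures on $\mathcal A$ form a weak-$*$ compact set, and the
constraint for each input is closed. We have just shown that any finitely many of
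these constraints can be satisfied together. Therefore, one measure satisfies all of
them. Drawing $A$ from this measure gives the randomized algorithm.
\end{proof}

\end{document}
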